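\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\mathrm{e}}

\begin{document}

\title[$L$-function and Shanks's Identity]{
  Santos Polynomials, Values of $L$-function, and Shanks's Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short algebraic proof of the theorem of Hikami and Kirillov
  which expands two $q$-series attached to the torus knot
  $\mathcal{T}_{3,4}$ in terms of $L$-values at negative integers.
  The theorem is the coefficient of the first power of the truncation
  order in a finite form of the pentagonal number theorem.
\end{abstract}

\subjclass[2020]{11B65, 11B68, 05A30, 57K16}

\maketitle

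\section{Introduction}

Values of $L$-functions at negative integers occur as Taylor coefficients
of several quantum invariants~\cite{LZ,Zagier}.
The basic example is the Kontsevich--Zagier series
\begin{equation}
  \label{define_F}
  F(u)=\sum_{n=0}^\infty (1-u)(1-u^2)\cdots(1-u^n) ,
\end{equation}
which is essentially Kashaev's invariant of the trefoil, and whose
expansions at roots of unity are given by Zagier's ``strange
identity''~\cite{Zagier}.
Hikami and Kirillov~\cite{HK} found a counterpart for the torus knot
$\mathcal{T}_{3,4}$. Our aim is to prove their theorem by polynomial
algebra.

The statement involves the Santos polynomials~\cite{AS}
(see Section~\ref{sec:notation} for notation),
\begin{equation*}
  S_n(q)=\sum_{k\geq0} q^{2k^2}\begin{bmatrix} n\\ 2k\end{bmatrix},
  \qquad
  T_n(q)=\sum_{k\geq0} q^{2k(k+1)}\begin{bmatrix} n\\ 2k+1\end{bmatrix},
\end{equation*}
the two series
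\begin{equation}
  \label{define_X}
  X^{(0)}(q)=\sum_{n=0}^\infty (q)_n\bigl(T_n(q)+T_{n+1}(q)\bigr),
  \qquad
  X^{(1)}(q)=\sum_{n=0}^\infty (q)_n\bigl(S_n(q)+S_{n+1}(q)\bigr),
\end{equation}
and two functions of period $24$ and mean value zero,
\begin{equation}
  \label{define_chi}
  \begin{array}{c|rrrrrrrrc}
    n \bmod 24 & 1&5&7&11&13&17&19&23&\text{others}\\
    \hline
    \chi_{24}^{(0)}(n) & 0&1&0&-1&-1&0&1&0&0\\
    \chi_{24}^{(1)}(n) & 1&0&-1&0&0&-1&0&1&0
  \end{array}
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{HK}}]
  \label{theorem:main}
  The expansions of the series~\eqref{define_X} at $q=1$ are
  \begin{equation}
    \label{main}
    X^{(0)}(\e^{-z})=\e^{25z/48}\sum_{n=0}^\infty
    \frac{t_n^{(0)}}{n!}\Bigl(\frac{z}{48}\Bigr)^n ,
    \qquad
    X^{(1)}(\e^{-z})=\e^{z/48}\sum_{n=0}^\infty
    \frac{t_n^{(1)}}{n!}\Bigl(\frac{z}{48}\Bigr)^n ,
  \end{equation}
  where, with $B_r(x)$ denoting the Bernoulli polynomials,
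  \begin{equation}
    \label{define_t}
    t_n^{(a)}
    =\frac{(-1)^{n+1}}{2}\,L(-2n-1,\chi_{24}^{(a)})
    =\frac{(-1)^n}{2}\,\frac{24^{2n+1}}{2n+2}
    \sum_{k=1}^{24}\chi_{24}^{(a)}(k)\,B_{2n+2}(k/24).
  \end{equation}
\end{theorem}

The series~\eqref{define_X} diverge for $0<q<1$, but their $n$-th terms
are $O(z^n)$ at $q=\e^{-z}$. Thus eqs.~\eqref{main} are identities in
$\mathbb{Q}[[z]]$. Equivalently, the sum of the first $M$ terms of
$X^{(a)}(\e^{-z})$ agrees with the right hand side up to $O(z^M)$ as
$z\searrow0$, for every $M$.
One may also make the series converge by replacing $(q)_n$ with
$(q)_n-(q)_\infty$, as is done in the course of the proof in
Ref.~\citen{HK}. Prop.~\ref{prop:analytic} shows that the resulting
functions have the same asymptotic expansions.

The earlier proofs known to us follow Zagier's method.
One establishes a two-variable identity for a partial theta function,
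subtracts an infinite product so that it extends to $x=1$, and
differentiates there to obtain a ``sum of tails'' identity.
One then argues that the terms containing infinite products are negligible,
and expands the remaining theta series by the Mellin transformation.
This is the route of Ref.~\citen{HK}, where the quintuple product identity
also enters, and of Bijaoui \emph{et al.}~\cite{BBM}, who treat
$\mathcal{T}_{3,2^t}$ and correct the sum of tails identity of
Ref.~\citen{HK}.
A shorter route is to reduce the theorem to the strange identity for $F(u)$
at $u=\pm1$. However, the proofs of that identity by Zagier~\cite{Zagier}
and Lovejoy~\cite{Lovejoy} consist of the same steps, and Chapman's
combinatorial argument~\cite{Chapman} supplies only the sum of tails
identity.

The proof below needs no infinite product, no sum of tails and no
asymptotic analysis, and it does not assume the strange identity.
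We cut off the pentagonal series after $2N$ terms and evaluate it by a
telescoping sum. For $4\mid N$, each Taylor coefficient of either side is a
polynomial in $N$, and the terms linear in $N$ give
Theorem~\ref{theorem:main}.

The ingredients are not new. The finite identity is due to
Shanks~\cite{Shanks}, and the difference equation by which we prove it is
the one used by Zagier~\cite{Zagier}. The separation into even and odd
powers of $q^{1/2}$ is taken from Ref.~\citen{HK}. Treating $N$ as a
polynomial variable and sending it to $0$ is an idea from knot
theory~\cite{MM,HL,Habiro}; see Section~\ref{sec:knot}.
Finite identities have also been used to compute the \emph{values} of such
series at roots of unity~\cite{HK2,LOS}.
Our contribution is the observation that these ingredients give the whole
expansion directly.

Section~\ref{sec:notation} contains the notation and a lemma on power sums,
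and Section~\ref{sec:proof} the proof of Theorem~\ref{theorem:main}.
The last two sections are not needed for that proof.
In Section~\ref{sec:knot} we run the argument at an arbitrary root of unity
and explain its meaning for the trefoil, and in
Section~\ref{sec:application} we replace even and odd powers by residue
classes to any modulus.

\section{Notation and Identities}
\label{sec:notation}

We use the following notation and textbook formulae.
\begin{itemize}
\item $q$-product and Gaussian polynomial (the latter is $0$ unless
  $0\leq j\leq n$),
  \begin{equation*}
    (x;q)_n=\prod_{j=0}^{n-1}(1-xq^j),\qquad (q)_n=(q;q)_n,\qquad
    \begin{bmatrix} n\\ j\end{bmatrix}=\frac{(q)_n}{(q)_j\,(q)_{n-j}} ;
  \end{equation*}

\item the finite $q$-binomial theorem~\cite[Chapter 3]{Andrews},
  \begin{equation}
    \label{q_binomial}
    (x;q)_n=\sum_{j=0}^n\begin{bmatrix} n\\ j\end{bmatrix}
    (-x)^j\,q^{j(j-1)/2} ;
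  \end{equation}

\item the Bernoulli polynomials, with $B_0(x)=1$ and
  \begin{equation}
    \label{Bernoulli}
    B_{r+1}(x+1)-B_{r+1}(x)=(r+1)\,x^r,\qquad
    B_{r+1}'(x)=(r+1)\,B_r(x);
  \end{equation}

\item the values of the continuation of $L(s,C)=\sum_{n\geq1}C(n)\,n^{-s}$,
  for $C$ of period $f$,
  \begin{equation}
    \label{L_value}
    L(1-r,C)=-\frac{f^{r-1}}{r}\sum_{k=1}^f C(k)\,B_r(k/f)
    \qquad(r\geq1).
  \end{equation}
\end{itemize}
Eq.~\eqref{L_value} is the classical formula $\zeta(1-r,x)=-B_r(x)/r$ for
the Hurwitz zeta function~\cite[Chapter 12]{Apostol}, summed over residue
classes. It says that the two expressions in eq.~\eqref{define_t} agree,
and otherwise serves only to give the Bernoulli sums a short name.
We put
\begin{equation*}
  \Lambda(s,C)=-\frac12\sum_{n=0}^\infty L(-2n-1,C)\,\frac{(-s)^n}{n!} ,
\end{equation*}
so that the two sums in eqs.~\eqref{main} are
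$\Lambda(z/48,\chi_{24}^{(a)})$.

We shall work in the ring $\mathbb{C}[m][[z]]$ of formal power series in
$z$ whose coefficients are polynomials in $m$.
An element $P$ of this ring is determined by its specializations at
$m=1,2,3,\dots$, because a polynomial is.
We write $[m]\,P\in\mathbb{C}[[z]]$ for its coefficient of $m^1$.

\begin{lemma}
  \label{lemma:power_sum}
  Let $C$ have period $f$ and mean value zero, and let $s$ be a constant
  multiple of $z$.
  Then the sums $\sum_{n=1}^{fm}C(n)\,\e^{-n^2s}$, for $m=1,2,\dots$, are
  the specializations of an element of $\mathbb{C}[m][[z]]$, and
  \begin{equation}
    \label{linear_term}
    [m]\sum_{n=1}^{fm}C(n)\,\e^{-n^2s}=-4fs\,\Lambda(s,C).
  \end{equation}
\end{lemma}

\begin{proof}
  By eqs.~\eqref{Bernoulli},
  \begin{equation*}
    \sum_{n=1}^{fm}C(n)\,n^r
    =\frac{f^r}{r+1}\sum_{k=1}^f C(k)\,
    \bigl(B_{r+1}(m+k/f)-B_{r+1}(k/f)\bigr)
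  \end{equation*}
  is a polynomial in $m$, in which $m^1$ has coefficient
  $f^r\sum_{k=1}^f C(k)\,B_r(k/f)$.
  This is $0$ for $r=0$, and $-rf\,L(1-r,C)$ for $r\geq1$.
  Take $r=2j$, multiply by $(-s)^j/j!$, and sum over $j\geq0$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}
\label{sec:proof}

Let $\chi_{12}=\chi_{24}^{(1)}-\chi_{24}^{(0)}$. It equals $1$ for
$n\equiv\pm1$ and $-1$ for $n\equiv\pm5\pmod{12}$, and vanishes otherwise.

\begin{prop}[Shanks's identity~\cite{Shanks}, rearranged]
  \label{prop:finite}
  For every integer $N\geq0$,
  \begin{equation}
    \label{finite}
    \sum_{n=1}^{6N}\chi_{12}(n)\,u^{\frac{n^2-1}{24}}
    =(-1)^N u^{\frac{N(3N-1)}{2}}
    \sum_{n=0}^\infty (u^{-N};u)_{n+1}\,u^{-Nn} .
  \end{equation}
  The terms with $n\geq N$ on the right are zero.
\end{prop}

\begin{proof}
  Put $d_n=(ux;u)_n\,x^n\,(1-u^{n+1}x^2)$. Then
  \begin{equation}
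    \label{telescope}
    (x;u)_{n+1}\,x^n+u^2x^3\,(ux;u)_{n+1}\,(ux)^n=d_n-d_{n+1}.
  \end{equation}
  Indeed, after removing the factor $(ux;u)_n\,x^n$ and writing
  $y=u^{n+1}x$, this reads
  \begin{equation*}
    1-x+ux^2y\,(1-y)=1-xy-x\,(1-y)(1-uxy).
  \end{equation*}
  Let $R_N$ be the right hand side of eq.~\eqref{finite}, so that $R_0=0$.
  For $N\geq1$ set $x=u^{-N}$; then $d_0=1-u^{1-2N}$, and $d_n=0$ for
  $n\geq N$.
  Summing eq.~\eqref{telescope} over $n\geq0$ and multiplying by
  $(-1)^Nu^{N(3N-1)/2}$, we get
  \begin{equation*}
    R_N-R_{N-1}
    =(-1)^N\Bigl(u^{\frac{N(3N-1)}{2}}-u^{\frac{(N-1)(3N-2)}{2}}\Bigr).
  \end{equation*}
  These are the terms $n=6N-1$ and $n=6N-5$ on the left of
  eq.~\eqref{finite}, the only nonzero ones with $6N-6<n\leq6N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
  Let $q=\e^{-z}$, and let $u=\pm\e^{-z/2}$ be either of its square roots.
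  Eq.~\eqref{q_binomial} with $x=u$ says that
  \begin{equation}
    \label{Santos_product}
    S_n(q)-u\,T_n(q)=(u;q)_n .
  \end{equation}
  Since $(q)_n(u;q)_n=(u;u)_{2n}$ and $(q)_n(u;q)_{n+1}=(u;u)_{2n+1}$, it
  follows that
  \begin{equation}
    \label{even_odd}
    F(u)=X^{(1)}(q)-u\,X^{(0)}(q).
  \end{equation}

  Now take $N=4m$ in eq.~\eqref{finite}.
  On the support of $\chi_{24}^{(1)}$ we have $n^2\equiv1\pmod{48}$, and on
  that of $\chi_{24}^{(0)}$ we have $n^2\equiv25\pmod{48}$.
  For either sign of $u$, the identity therefore becomes
  \begin{multline}
    \label{key}
    \e^{z/48}\sum_{n=1}^{24m}\chi_{24}^{(1)}(n)\,\e^{-n^2z/48}
    -u\,\e^{25z/48}\sum_{n=1}^{24m}\chi_{24}^{(0)}(n)\,\e^{-n^2z/48}
    \\
    =(1-\e^{2mz})\cdot\e^{-m(12m-1)z}
    \sum_{n=0}^\infty (u\,\e^{2mz};u)_n\,\e^{2mnz} .
  \end{multline}
  The left hand side lies in $\mathbb{C}[m][[z]]$ by
  Lemma~\ref{lemma:power_sum}.
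  So does the right hand side: $1-u^j\e^{2mz}$ is divisible by $z$ for even
  $j$, so the $n$-th summand is divisible by $z^{\lfloor n/2\rfloor}$.
  As eq.~\eqref{key} holds for all positive integers $m$, it holds in
  $\mathbb{C}[m][[z]]$, and we may apply $[m]$.

  On the right, $1-\e^{2mz}\equiv-2mz\pmod{m^2}$, and the remaining factor
  equals $F(u)$ at $m=0$. The coefficient of $m$ is thus $-2z\,F(u)$.
  On the left we use eq.~\eqref{linear_term} with $f=24$ and $s=z/48$, for
  which $-4fs=-2z$.
  Cancelling $-2z$ and recalling eq.~\eqref{even_odd}, we obtain
  \begin{equation*}
    \e^{z/48}\,\Lambda\bigl(z/48,\chi_{24}^{(1)}\bigr)
    -u\,\e^{25z/48}\,\Lambda\bigl(z/48,\chi_{24}^{(0)}\bigr)
    =X^{(1)}(q)-u\,X^{(0)}(q).
  \end{equation*}
  This holds for both signs of $u$. The sum and the difference of the two
  cases give eqs.~\eqref{main}.
\end{proof}

The theorem is now proved. For the reader who prefers convergent series,
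we add the estimate promised in the Introduction.

\begin{prop}
  \label{prop:analytic}
  Let $g_n=T_n+T_{n+1}$ if $a=0$, and $g_n=S_n+S_{n+1}$ if $a=1$.
  The series
  $Y^{(a)}(q)=\sum_{n\geq0}\bigl((q)_n-(q)_\infty\bigr)\,g_n(q)$
  converges for $0<q<1$, and $Y^{(a)}(\e^{-z})$ has the asymptotic
  expansion~\eqref{main} as $z\searrow0$.
\end{prop}

\begin{proof}
  Eq.~\eqref{Santos_product} gives
  $S_n+q^{1/2}\,T_n=(-q^{1/2};q)_n$, and $S_n,T_n\geq0$. Hence
  $0\leq g_n\leq4q^{-1/2}(-q;q)_n$.
  Also $0\leq(q)_n-(q)_\infty\leq(q)_n\,q^{n+1}/(1-q)$.
  The $n$-th term of $Y^{(a)}$ therefore lies between $0$ and
  $4\,(q^2;q^2)_n\,q^n/(1-q)$, and the terms with $n\geq M$ add up to at
  most $4\,(q^2;q^2)_M/(1-q)^2=O(z^{M-2})$.
  Since $0\leq(q)_\infty\leq(q)_M=O(z^M)$, we conclude that
  $Y^{(a)}(q)=\sum_{n<M}(q)_n\,g_n(q)+O(z^{M-2})$ for every fixed $M$.
  Now apply Theorem~\ref{theorem:main}.
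\end{proof}

\section{Roots of Unity and Knot Invariant}
\label{sec:knot}

The same argument works at every root of unity. It yields the Taylor
coefficients which Zagier obtained from his strange identity.

\begin{theorem}[\cite{Zagier}]
  \label{theorem:root}
  Let $\xi$ be a root of unity, and put
  $C_\xi(n)=\chi_{12}(n)\,\xi^{(n^2-1)/24}$.
  Then $C_\xi$ is periodic with mean value zero, and in $\mathbb{C}[[z]]$
  \begin{equation*}
    F(\xi\,\e^{-z})=\e^{z/24}\,\Lambda(z/24,C_\xi).
  \end{equation*}
\end{theorem}

\begin{proof}
  Let $\xi^h=1$. Replacing $n$ by $n+12h$ adds $nh+6h^2$ to $(n^2-1)/24$,
  so $C_\xi$ has period $12h$.
  Its mean value is zero because the right hand side of eq.~\eqref{finite}
  vanishes for $u=\xi$ and $N=2h$.
  For $u=\xi\,\e^{-z}$ and $N=2hm$, eq.~\eqref{finite} reads
  \begin{equation*}
    \e^{z/24}\sum_{n=1}^{12hm}C_\xi(n)\,\e^{-n^2z/24}
    =(1-\e^{2hmz})\cdot\e^{-hm(6hm-1)z}
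    \sum_{n=0}^\infty(u\,\e^{2hmz};u)_n\,\e^{2hmnz}.
  \end{equation*}
  The $n$-th summand on the right is divisible by $z^{\lfloor n/h\rfloor}$,
  so this is again an identity in $\mathbb{C}[m][[z]]$.
  Apply $[m]$, use Lemma~\ref{lemma:power_sum}, and cancel $-2hz$.
\end{proof}

We close this section with the origin of the argument.
Substituting $n=N-1-j$ on the right of eq.~\eqref{finite}, and adding
$(-1)^Nu^{N(3N+1)/2}$ to both sides, gives the identity in the form in which
Shanks found it,
\begin{equation*}
  \sum_{j=-N}^N(-1)^j\,u^{\frac{j(3j+1)}{2}}
  =\sum_{j=0}^N(-1)^j\,\frac{(u;u)_N}{(u;u)_j}\,u^{jN+\frac{j(j+1)}{2}} .
\end{equation*}
The order of summation in eq.~\eqref{finite} is the one natural in knot
theory. The normalized $N$-colored Jones polynomial of the trefoil is
$u^{1-N}\sum_n(u^{1-N};u)_n\,u^{-Nn}$ (see Refs.~\citen{HL,BBM}), and
eq.~\eqref{finite} equates this expression with Morton's formula for torus
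knots~\cite{Morton}. The corresponding recursion in $N$ was studied by
Hikami~\cite{Hikami}.
Polynomiality in $N$ at $u=1$ is the Melvin--Morton expansion~\cite{MM},
which Rozansky~\cite{Rozansky} worked out for torus knots.
Huynh and Le~\cite{HL} and Habiro~\cite{Habiro} showed that the color $N=0$
gives Kashaev's invariant. Because of the factor $1-u^{-N}$, setting $N=0$
in the normalized polynomial amounts to taking the linear term in
eq.~\eqref{finite}.
None of these results is used in our proofs.

\section{Applications}
\label{sec:application}

In Ref.~\citen{HK}, series for the minimal models $\mathcal{M}(3,2^p)$ are
obtained by sorting the powers of $u$ into residue classes.
Their expansions can be found as above, without writing the series out.
Fix $k\geq1$, and define polynomials $A_{n,r}$ and series $X_{k,r}$, for
$0\leq r<k$, by
\begin{equation*}
  (u;u)_n=\sum_{r=0}^{k-1}u^r\,A_{n,r}(u^k),
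  \qquad
  X_{k,r}(q)=\sum_{n=0}^\infty A_{n,r}(q).
\end{equation*}
As $(u^k;u^k)_{\lfloor n/k\rfloor}$ divides $(u;u)_n$, the polynomial
$A_{n,r}(q)$ is divisible by $(q)_{\lfloor n/k\rfloor}$.
Hence $X_{k,r}$ has a formal expansion at each root of unity.

\begin{coro}
  Let $\omega$ be a root of unity. Put $C(n)=\chi_{12}(n)\,\omega^{j}$ if
  $(n^2-1)/24=kj+r$ for an integer $j$, and $C(n)=0$ otherwise. Then
  \begin{equation*}
    X_{k,r}(\omega\,\e^{-z})
    =\e^{\frac{(24r+1)z}{24k}}\,\Lambda\Bigl(\frac{z}{24k},C\Bigr).
  \end{equation*}
\end{coro}

\begin{proof}
  Let $\xi$ run over the $k$ solutions of $\xi^k=\omega$, and put
  $u=\xi\,\e^{-z/k}$. The average of $u^{-r}F(u)$ is
  $X_{k,r}(\omega\,\e^{-z})$, and the average of $\xi^{-r}C_\xi$ is $C$.
  Since $\Lambda(s,C)$ is linear in $C$, the claim follows from
  Theorem~\ref{theorem:root}.
\end{proof}

We have $X_{2,0}=X^{(1)}$ and $X_{2,1}=-X^{(0)}$, so the case $k=2$ extends
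Theorem~\ref{theorem:main} to all roots of unity.
Expansions of this kind for $\mathcal{T}_{3,2^t}$ were obtained by the sum
of tails method in Ref.~\citen{BBM}, and dissections of $F(u)$ are studied
from an arithmetic point of view in Ref.~\citen{AKL}.

\end{document}
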